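\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\black}{\hfill$\blacksquare$}

\begin{document}

\title{COVERING $L^p$ SPACES BY BALLS:\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Fonf, Levin and Zanco:
a separable infinite-dimensional Banach space that is uniformly rotund and
uniformly smooth has no point-finite covering by closed balls of positive
radius. The method gives the same conclusion for $\ell_1$ and $L^1[0,1]$.
\end{abstract}

\section{Introduction and statement of the main result}

Let $X$ be a real Banach space, always assumed separable and
infinite-dimensional. All {\it balls} are closed and have positive radius,
unless they are called open. A family $\{A_i\}$ of subsets of $X$ is a
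{\it covering} if its union is $X$, and is {\it point-finite} if no point lies
in $A_i$ for infinitely many indices $i$. A point is {\it singular} for the
family if each of its norm neighborhoods meets $A_i$ for infinitely many $i$.

Corson \cite{Cor} showed that, for reflexive $X$, every covering by bounded
closed convex sets has a singular point. Such a covering may nevertheless be
point-finite: Marchese and Zanco \cite{MZ} constructed one in every Banach
space, with members that have nonempty interior. For balls the situation is
different. Fonf and Zanco \cite{FZ} proved that $\ell_2$ has no point-finite
covering by balls, and Fonf, Levin and Zanco extended this as follows.

\begin{theorem} {\rm (Main result; \cite{FLZ}, Theorem 1.5)}
\label{goal}
A separable infinite-dimensional Banach space that is uniformly rotund and
uniformly smooth has no point-finite covering by balls.
\end{theorem}

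Our purpose is to give a simpler proof of this theorem. The theorem applies to
$L^p(\mu)$ for $1<p<\infty$, and a few more lines let us include $p=1$.

\begin{theorem}
\label{Lp}
For $1\le p<\infty$, a separable infinite-dimensional space $L^p(\mu)$ has no
point-finite covering by balls.
\end{theorem}

The case $p=1$ appears to be new. It implies that $\ell_1$ has no
{\it star-finite} covering by balls, that is, none in which each ball meets
only finitely many others. This was left open in \cite{DRSS}, where it is
proved when those finite numbers have a common bound.

Let us compare the arguments. In Hilbert space, a ball cuts a sphere in the
same set as a half-space does. This reduces the problem to coverings of one
sphere by slices, which are excluded in \cite{FZ} through polyhedral spaces,
and by De Bernardi \cite{DB} through a category argument of Lindenstrauss and
Phelps \cite{LP}. The reduction is special to Hilbert space, so \cite{FLZ}
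takes another route. There the whole covering is refined inductively, and
Corson's theorem, whose original proof uses Brouwer's fixed point theorem,
gives singular points of the refinement. Baire's theorem confines a portion of
them to the boundary of one ball. A local form of Corson's theorem, applied to
a second refinement in a tangent hyperplane, then gives a contradiction. The
only later proof of Theorem \ref{goal} that we know is in \cite{DB}. It
simplifies an auxiliary result on slices, and also treats open balls and
spaces of density less than the continuum, but it keeps this scheme.

Our observation is that one sphere is enough in the general case too. In place
of slices we take the {\it weak closures of the traces of the balls on the
sphere}. These sets have no singular point inside the sphere (Proposition
\ref{regular}), whereas weak compactness forces them to have one (Lemma
\ref{singular}). Thus Corson's theorem, its local form, the inductive
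refinement, the study of the singular set, the passage to a hyperplane and the
result on slices all become unnecessary. We use only the theorems of
Hahn--Banach, Baire and Banach--Alaoglu, and the reflexivity of uniformly
rotund spaces.

Both halves of the proof owe much to earlier work. The idea of trimming the
balls to remove singular points comes from \cite{FLZ}, and the two steps in the
proof of Proposition \ref{regular} are shorter counterparts of Fact 2.4 and
Proposition 2.3 there. Lemma \ref{singular} is a variant of Fonf's result that
a space which is not $c_0$-saturated has no nonempty bounded open
weak-$G_\delta$ subset (see the introduction of \cite{FST}, and \cite{FZ06} for
coverings by weakly closed sets). We prove it by the method of \cite{LP} and
\cite{DB}.

\medskip

We write $B(x,r)$ for the ball with center $x$ and radius $r$, and $B_X$, $S_X$
for the unit ball and the unit sphere. Uniform rotundity and uniform smoothness
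mean, respectively:

\medskip

(UR) \ if $u_n,v_n\in B_X$ and $\|u_n+v_n\|\to2$, then $\|u_n-v_n\|\to0$;

\medskip

(US) \ $\sup_{u\in S_X}\bigl(\|u+h\|+\|u-h\|-2\bigr)=o(\|h\|)$ as $h\to0$.

\section{Proof of the main result}

We begin with a normalization. A point-finite covering of $X$ by balls is
countable, since every ball meets a fixed countable dense set, and each point
of that set lies in finitely many balls. Write it as $\{B_n\}_{n=1}^\infty$.
The finitely many balls that contain $0$ have a bounded union. After
multiplying the covering by a small positive scalar, we may therefore assume
that
\begin{equation}
\label{normal}
B_n\cap S_X=\emptyset\quad\hbox{whenever}\quad 0\in B_n .
\end{equation}

The following Proposition contains all the geometry we need.

\begin{proposition}
\label{regular}
Let $X$ be uniformly rotund and uniformly smooth, let $\{B_n\}$ be a
point-finite sequence of balls, and let $C_n$ be the weak closure of
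$B_n\cap S_X$. Then no point $x$ with $\|x\|<1$ is singular for $\{C_n\}$.
\end{proposition}

{\bf Proof.}
Suppose that $x$ is singular and $b=1-\|x\|>0$. Passing to a subsequence, we
find $y_n\in C_n$ with $y_n\to x$; by point-finiteness we may also assume that
$x\notin B_n$ for all $n$. Write $B_n=B(x+a_n,r_n)$ and $d_n=\|a_n\|$. Balls
are weakly closed, so $y_n\in B_n$ and
\begin{equation}
\label{close}
0<d_n-r_n\le\|y_n-x\|\to0 .
\end{equation}

{\it Step 1: rotundity gives $d_n\to\infty$.}
Choose $f_n\in S_{X^*}$ with $f_n(a_n)=d_n$. Since $y_n\in C_n$, there is a
point $x+h_n\in B_n\cap S_X$ with $|f_n(x+h_n-y_n)|<1/n$. Then
$$f_n(h_n)\to0,\qquad \|a_n-h_n\|\le d_n,\qquad b\le\|h_n\|\le2d_n .$$
Hence $u_n=a_n/d_n$ and $v_n=(a_n-h_n)/d_n$ belong to $B_X$, and
$$\|u_n+v_n\|\ge f_n(u_n+v_n)=2-f_n(h_n)/d_n\to2 .$$
By (UR), $b/d_n\le\|u_n-v_n\|\to0$.

\medskip

{\it Step 2: smoothness gives a point in infinitely many balls.}
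Fix $z\in X$. By Step 1 and (US), applied with $u=a_n/d_n$ and $h=z/d_n$,
$$\|a_n+z\|+\|a_n-z\|-2d_n\to0 .$$
Together with (\ref{close}), this yields
$\min\{\|a_n+z\|,\|a_n-z\|\}\le r_n+o(1)$. In other words
${\rm dist}(z,U_n)\to0$, where $U_n$ is the union of the two open balls of
radius $r_n$ centered at $a_n$ and $-a_n$. As $z$ was arbitrary, each open set
$\bigcup_{n\ge N}U_n$ is dense in $X$. By Baire's theorem, some $z$ lies in
$U_n$ for infinitely many $n$. Then $x+z$ or $x-z$ lies in $B_n$ for infinitely
many $n$, a contradiction. \black

\bigskip

The topological ingredient is stated for dual spaces, so that it also applies
to $\ell_1$. For Theorem \ref{goal} only the reflexive case matters, and there
the $w^*$-topology is the weak topology.

\begin{lemma}
\label{singular}
Let $X$ be a separable infinite-dimensional dual space, and let $\{C_n\}$ be a
sequence of $w^*$-closed sets whose union contains $S_X$ but not $0$. Then some
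point $x$ with $\|x\|<1$ is singular for $\{C_n\}$.
\end{lemma}

{\bf Proof.}
Suppose not. The set $W=B_X\setminus\bigcup_nC_n$ contains $0$ and lies in the
open unit ball. Each of its points has a norm neighborhood meeting only
finitely many of the closed sets $C_n$, so $W$ is norm open. By separability,
$W$ is the union of a sequence of closed balls $D_k$.

The $w^*$-closure $K\subset B_X$ of $W$ is $w^*$-compact, and it is covered by
the countably many $w^*$-closed sets $C_n$ and $D_k$. By Baire's theorem, one
of these sets contains a nonempty set $V\cap K$, where $V$ is $w^*$-open. Since
$W$ is $w^*$-dense in $K$, there is a point $y\in V\cap W$. This point is in no
$C_n$, so the set in question is some $D_k$. Thus
$$V\cap W\subset D_k\subset W .$$
As $X$ is infinite-dimensional, $V$ contains a whole line $L$ through $y$. Then
$L\cap W=L\cap D_k$ is a nonempty subset of $L$ that is both open in $L$ and
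compact, which is impossible. \black

\bigskip

The main result follows at once.

\bigskip

{\bf Proof of Theorem \ref{goal}.}
Suppose that $\{B_n\}$ is a point-finite covering by balls, normalized as in
(\ref{normal}), and let $C_n$ be the weak closure of $B_n\cap S_X$. These sets
cover $S_X$. None contains $0$, because $C_n\subset B_n$, and $C_n$ is empty
when $0\in B_n$. Since $X$ is reflexive, Lemma \ref{singular} gives a singular
point for $\{C_n\}$ in the open unit ball, contrary to Proposition
\ref{regular}. \black

\bigskip

For $L^1(\mu)$, dominated convergence takes the place of Proposition
\ref{regular}.

\bigskip

{\bf Proof of Theorem \ref{Lp}.}
For $1<p<\infty$ the space is uniformly rotund and uniformly smooth, so Theorem
\ref{goal} applies. Let $X=L^1(\mu)$, and suppose that the balls
$B_n=B(c_n,r_n)$ form a point-finite covering satisfying (\ref{normal}). Being
infinite-dimensional, $X$ contains a sequence of disjointly supported functions
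of norm one. Their closed span $Y$ is isometric to $\ell_1=c_0^*$. On $B_Y$ the
corresponding $w^*$-topology is that of coordinatewise convergence; it is
metrizable, and its convergent sequences converge almost everywhere.

Let $C_n\subset B_Y$ be the $w^*$-closure of $B_n\cap S_Y$. Given $y\in C_n$,
take $y_k\in B_n\cap S_Y$ with $y_k\to y$ almost everywhere. Since
$\bigl|\,|y_k-c_n|-|y_k|\,\bigr|\le|c_n|$, dominated convergence gives
$$\|y-c_n\|-\|y\|=\lim_k\bigl(\|y_k-c_n\|-\|y_k\|\bigr)\le r_n-1 .$$
In particular $C_n\subset B_n$, so, as before, the sets $C_n$ cover $S_Y$ and
miss $0$. Now let $x\in Y$ with $\|x\|<1$. If some $y\in C_n$ satisfies
$\|x-y\|\le(1-\|x\|)/2$, then
$$\|x-c_n\|\le\|x-y\|+\|y\|+r_n-1\le2\|x-y\|+\|x\|+r_n-1\le r_n ,$$
that is, $x\in B_n$. This happens for only finitely many $n$, so $x$ is not
singular for $\{C_n\}$. This contradicts Lemma \ref{singular}, applied to $Y$.
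\black

\end{document}
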